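\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mC{{\mathbb C}}
\def\T{{\mathbb T}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\fm{{\mathfrak m}}
\def\Def{\operatorname{Def}}
\def\res{\operatorname{res}}
\def\Res{\operatorname{Res}}
\def\n{\noindent}
\def\m{\medskip}

\begin{document}

\title[Non-smoothable surfaces with Wahl singularities]
{Non-smoothable surfaces of general type \\
 with Wahl singularities and $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 In 2007 H. Park, J. Park and D. Shin constructed a surface with four
 Wahl singularities, $p_g=0$ and $K^2=4$, and left open whether it has
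 a $\mQ$-Gorenstein smoothing. We prove that it has none, although its
 $\mQ$-Gorenstein deformation space is smooth of the expected
 dimension $2$. We also construct surfaces with a single Wahl
 singularity, $p_g=0$ and $K^2=1,2,3$ which behave in the same way.
 Hence the moduli space of stable surfaces with $\chi=1$ has a
 component of this kind whenever its expected dimension is positive.
\end{abstract}

\maketitle

\section{Introduction}

 A central problem about surfaces of general type with $p_g=0$ is to
 decide which singular surfaces are limits of smooth ones. Lee and
 J. Park~\cite{LP} obtained simply connected examples with $K^2=2$ by
 smoothing rational surfaces with Wahl singularities, and H. Park,
 J. Park and Shin~\cite{PPS3, PPS4} reached $K^2=3$ and $4$. These
 constructions rely on the vanishing of $H^2(T_X)$ for the singular
 surface $X$. Szab\'o~\cite{Sz} recently found simply connected
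 examples with $K^2=5$ and $6$ by a different method.

 Much less is known when $H^2(T_X)\ne 0$. A test case appears
 in~\cite[\S7]{PPS3}. It is a rational surface $X$ with $K_X^2=4$ and
 Wahl singularities of indices $131$, $7$, $4$ and $3$. The associated
 rational blow-down $Z_{131,7,4,3}$ is a simply connected symplectic
 $4$-manifold. The authors proposed to find a complex structure on it
 by smoothing $X$, and left the existence of a smoothing open. Reyes
 and Urz\'ua~\cite{RU} later studied the same question for other
 surfaces with local-to-global obstructions. A dimension count is in
 favor of a smoothing, since the $\mQ$-Gorenstein deformation space
 $\Def(X)$ has dimension at least $10\chi-2K^2=2$, while $X$ has no
 equisingular deformations.

 In this article we determine $\Def(X)$. The answer to the smoothing
 question is negative.

\begin{theorem}
\label{thm-main}
 The surface $X$ of~\cite[\S7]{PPS3} has no $\mQ$-Gorenstein
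 smoothing. More precisely, $\Def(X)$ is smooth of dimension $2$, the
 smoothing parameters of the points of indices $3$ and $7$ are
 coordinates on it, and every $\mQ$-Gorenstein deformation of $X$ is
 locally trivial at the points of indices $4$ and $131$.
\end{theorem}

 The same phenomenon occurs for all other positive values of the
 expected dimension, and there one singular point is enough.

\begin{theorem}
\label{thm-main2}
 For $d=1,2,3$ there is a projective surface $X_d$ with $p_g=q=0$,
 ample canonical class and $K^2=d$, whose only singular point is a
 Wahl singularity, such that $\Def(X_d)$ is smooth of dimension
 $10-2d$ and all $\mQ$-Gorenstein deformations of $X_d$ are locally
 trivial.
\end{theorem}

 Thus, for $1\le d\le 4$, the moduli space of stable surfaces with
 $K^2=d$ and $\chi=1$ has an irreducible component of dimension
 $10-2d$ whose general member has only Wahl singularities and has no
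 $\mQ$-Gorenstein smoothing. For comparison, Rollenske~\cite{Ro} found
 an extra component for $d=1$ using non-normal surfaces, and
 non-smoothable surfaces with singularities of class $T$ and large
 $p_g$ appear in~\cite{MNU}.

 The proofs have two parts. A residue computation bounds the tangent
 space of $\Def(X)$. Then we construct a family of singular surfaces
 which attains the bound. The second part uses Kawamata's
 degenerations of multiple fibers~\cite{Ka}, together with the
 inverses of two flips of the kind studied by Hacking, Tevelev and
 Urz\'ua~\cite{HTU, Ur}. The idea of identifying partial smoothings by
 flips is theirs.

 Theorem~\ref{thm-main} closes the route to a complex structure
 proposed in~\cite{PPS3}. It does not decide whether the smooth
 manifold $Z_{131,7,4,3}$ has a complex structure of some other
 origin, and that problem is not solved here.

\section{$\mQ$-Gorenstein deformations}
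\label{sec-2}

 We work over $\mC$. This section recalls the deformation theory that
 we need and establishes the tools common to all the examples.

\m

\n{\bf Definition.} A {\it Wahl singularity} of index $n$ is the germ
 $P$ at the origin of $\{xy=z^n\}/\mu_n$, where the weights are
 $(1,-1,a)$ and $\gcd(a,n)=1$. A deformation is
 {\it $\mQ$-Gorenstein} at $P$ if it has the form
 $\{xy=z^n+\tau_P\}/\mu_n$. We call the function $\tau_P$ on the base
 the {\it smoothing parameter}.

\m

 The minimal resolution of $P$ is toric. Its exceptional divisor is a
 chain $C_{n,a}=D_1+\cdots+D_l$ with $D_i^2=-b_i$, where
 $n^2/(na-1)=[b_1,\dots,b_l]$. These chains arise from $[4]$ by
 reversal and the operation
 $[b_1,\dots,b_l]\mapsto[b_1+1,b_2,\dots,b_l,2]$ (see~\cite{KSB}), so
 $\sum(b_i-1)=2l+1$. Let $\delta_i$ be the order of the function
 $\zeta=z^n$ along $D_i$. These numbers are determined by
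 \[ \delta_0=\delta_{l+1}=n,\qquad b_i\delta_i=\delta_{i-1}+\delta_{i+1}, \]
 and the log discrepancy of $D_i$ is $\delta_i/n$.

 In this section $X$ is any projective surface with $\chi(\cO_X)=1$
 whose singularities are $r$ Wahl singularities. Let $X^\circ$ be its
 smooth locus, $f:Z\to X$ its minimal resolution, and $D$ the reduced
 exceptional divisor. We write $\T^1_X$ for the tangent space of
 $\Def(X)$.

\begin{proposition}[{\cite[\S3]{Ha}, \cite[\S2]{LP}}]
\label{pro-def}
\begin{enumerate}
 \item The kernel of the map $(\tau_P)_P:\T^1_X\to\mC^r$ is
 $H^1(T_X)$. If $H^2(T_X)=0$, then $\Def(X)$ is smooth and this map is
 surjective.
 \item $f_*T_Z(-\log D)=T_X$ and $R^1f_*T_Z(-\log D)=0$.
\end{enumerate}
\end{proposition}

 By (2), an infinitesimal deformation in which all curves of a chain
 $C_{n,a}$ lift is trivial near that chain. It therefore contracts to
 a deformation which is locally trivial at the singular point.
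 Moreover $K_X^2-K_Z^2$ is the number of components of $D$, so Serre
 duality and Riemann--Roch give
\begin{equation}
\label{eq-rr}
\begin{split}
 h^2(T_X)&=h^0(\Omega_Z(\log D)\otimes K_Z),\\
 h^1(T_X)&=10-2K_X^2-r+h^0(T_X)+h^2(T_X).
\end{split}
\end{equation}
 Recall also that $h^0(T_X)=0$ when $K_X$ is ample.

\begin{lemma}
\label{lem-criterion}
 Suppose that $\dim\T^1_X\le e$. Suppose that for every $k\ge1$ there
 is a $\mQ$-Gorenstein deformation of $X$ over
 $R_k=\mC[u_1,\dots,u_e]/(u_1,\dots,u_e)^{k+1}$ which has injective
 Kodaira--Spencer map and is locally trivial at $P$. Then $\Def(X)$ is
 smooth of dimension $e$, and $\tau_P$ vanishes identically on it.
\end{lemma}

\begin{proof}
 Let $(\cO,\fm)$ be the local ring of $\Def(X)$. The classifying map
 $\cO/\fm^{k+1}\to R_k$ is surjective. Since $\fm$ has at most $e$
 generators, the length of the source is at most that of $R_k$. So the
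 map is an isomorphism, and it kills $\tau_P$. This holds for all $k$.
\end{proof}

\subsection*{Residues}

 We now make explicit the Serre dual of the first order obstruction.
 At a singular point $P$, let $\xi$ be the vector field generating the
 action $(x,y,z)\mapsto(c^{-1}x,cy,z)$ of $\mC^*$. Let $T$ be a
 two-dimensional orbit of the compact torus, close to $P$. For
 $\sigma\in H^0(X^\circ,\Omega_X\otimes K_X)$, the contraction
 $\sigma(\xi/\zeta)$ is a holomorphic $2$-form where $\zeta\neq0$. We
 put
 \[ \res_P(\sigma)=\int_T\sigma(\xi/\zeta). \]
 This does not depend on the orbit, because the form is closed.

\begin{proposition}
\label{pro-res}
 With suitable orientations of the tori, every first order
 $\mQ$-Gorenstein deformation of $X$ satisfies
 $\sum_P\tau_P\res_P(\sigma)=0$.
\end{proposition}

\begin{proof}
 Let $\kappa\in H^1(X^\circ,T_X)$ be the class of the deformation. A
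 Dolbeault representative of $\sigma(\kappa)\in H^1(X^\circ,K_X)$ is a
 closed $3$-form. Hence its integrals over the links of the singular
 points add up to zero.

 Near $P$, the deformation is trivialized by $(x,z)$ on $\{x\ne0\}$
 and by $(y,z)$ on $\{y\ne0\}$. Since $y=(z^n/x)(1+\tau_P/\zeta)$, the
 class $\kappa$ is given there by the \v{C}ech cocycle
 $\tau_P\,\xi/\zeta$. Let $(\rho,1-\rho)$ be a partition of unity for
 this cover. Then $\sigma(\kappa)$ is represented by
 $\pm\tau_P\,d\rho\wedge\sigma(\xi/\zeta)$. By Stokes' theorem its
 integral over the link is $\pm\tau_P\res_P(\sigma)$.
\end{proof}

 From now on we assume that there is a birational morphism $h:Z\to Y$
 to a relatively minimal elliptic surface $t:Y\to\mP^1$.

\begin{proposition}
\label{pro-nonzero}
 Let $\Phi=t^{-1}(0)$ be a reduced fiber of type $I_\nu$, $\nu\ge1$.
 Suppose that the chain over $P$ contains the proper transform $C$ of
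 a component of $\Phi$ with $\delta=1$, and a neighbor $C'$ of $C$
 with $\delta=2$ which has multiplicity one in $h^*\Phi$. Suppose also
 that
\begin{enumerate}
 \item[(a)] $C\cap C'$ lies over a smooth point of $\Phi$, or
 \item[(b)] $C\cap C'$ lies over a node of $\Phi$, and $C$ has a
 second neighbor in the chain, meeting it over a smooth point of
 $\Phi$.
\end{enumerate}
 Let $\sigma=\varphi(t)\frac{dt}{t}\otimes\omega$ near $\Phi$, where
 $\varphi$ is holomorphic and $\omega$ is a nowhere vanishing
 holomorphic $2$-form near $\Phi$ on $Y$. Then
 $\res_P(\sigma)=c\,\varphi(0)$ with $c\ne0$ independent of $\varphi$.
\end{proposition}

\begin{proof}
 Since $\zeta$ has order one along $C$, it can be completed to a basis
 $(w,\zeta)$ of the characters of the torus with $w$ of order zero
 along $C$. Then $w$ restricts to a coordinate on $C\cong\mP^1$. We
 may assume that $w=0$ at $C\cap C'$. In case (b) we then have
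 $w=\infty$ at the second neighbor. As $\xi(\zeta)=0$, the field $\xi$
 is a nonzero constant multiple of $w\,\partial_w$.

 Write $t=\zeta G(w)+O(\zeta^2)$ along $C$. The divisor $h^*\Phi$ has
 normal crossings, so $G$ has order $1-2=-1$ at $w=0$. Let $s$ be a
 coordinate on $C$ such that $s=0,\infty$ are the points over the
 nodes of $\Phi$. The Poincar\'e residue of $\omega/t$ on $C$ is a
 nonzero multiple of $ds/s$. Since
 $\zeta^{-1}w\,\partial_wt=wG'(w)+O(\zeta)$, the form
 $\sigma(\xi/\zeta)$ has at most a simple pole along $C$. Up to a
 nonzero constant, its residue is
 \[ \varphi(0)\,wG'(w)\frac{ds}{s}=\varphi(0)\,\lambda\,dG,
    \qquad\text{where }\lambda=\frac{d\log s}{d\log w}. \]
 Take for $T$ a thin tube over a small circle around $w=0$. Then
 $\res_P(\sigma)$ is a nonzero constant times
 $\varphi(0)\Res_{w=0}(G\,d\lambda)$.

 In case (a), $\lambda$ has a simple zero at $w=0$. In case (b) we may
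 take $w=s/(s-1)$, which gives $\lambda=1-s$. In both cases $d\lambda$
 is regular and nonzero at $w=0$, where $G$ has a simple pole.
\end{proof}

\subsection*{Two lemmas on elliptic surfaces}

 The first lemma is a variant of the computations in~\cite{LP, RU}.
 Let $Y$ be rational, and let $\omega$ be a rational $2$-form with
 divisor $-E$, where $t^{-1}(\infty)=\mu E$ and $\mu\in\{1,2\}$. Let
 $\Phi_1,\dots,\Phi_k$ be reduced singular fibers of type $I$ over
 $t_1,\dots,t_k\in\mC$, with $k\ge2$. Put
 \[ \Sigma=\Big\{\frac{p(t)\,dt}{\prod_i(t-t_i)}\otimes\omega\ :\
    p\in\mC[t],\ \deg p\le k+\mu-4\Big\}. \]

\begin{lemma}
\label{lem-forms}
 The elements of $\Sigma$ are holomorphic on $Z$ away from the proper
 transforms of the $\Phi_i$. Let $H+\sum\Phi_i$ be a normal crossing
 divisor, where each component of $H$ is a rational curve of negative
 $K_Y$-degree. If $D'$ is a normal crossing divisor on $Z$ with
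 $h_*D'\le H+\sum\Phi_i$, then
 $h^0(\Omega_Z(\log D')\otimes K_Z)\le k+\mu-3$.
\end{lemma}

\begin{proof}
 For a rational $1$-form $\eta$ on $\mP^1$, the tensor
 $t^*\eta\otimes\omega$ is regular along $E$ exactly when $\eta$
 vanishes at $\infty$ (if $\mu=1$) or is regular there (if $\mu=2$).
 This is the bound on $\deg p$. Along an $h$-exceptional curve over
 $\Phi_i$, the form $dt/(t-t_i)$ has at most a simple pole and
 $\omega$ vanishes. This proves the first assertion.

 A section $\sigma$ of $\Omega_Z(\log D')\otimes K_Z$ gives a section
 of the vector bundle $\Omega_Y(\log(H+\sum\Phi_i))\otimes K_Y$ outside
 a finite set, and hence on all of $Y$. Its residue on the
 normalization of a component of $H$ is a section of a line bundle of
 negative degree. So $\sigma$ has no pole along $H$. The fibration is
 not isotrivial, so the conormal sequence of a general fiber does not
 split. Therefore $\sigma$ is a multiple of $dt\otimes\omega$ by a
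 function which is constant on general fibers. It follows that
 $\sigma\in\Sigma$.
\end{proof}

\begin{lemma}
\label{lem-ample}
 Suppose that $h(D)$ is the union of a nonempty horizontal curve and
 reduced fibers $\Phi_1,\dots,\Phi_k$ of type $I$, with $k\ge1$, and
 that all other fibers are irreducible. Suppose that
\begin{enumerate}
 \item $K_Y\equiv-\epsilon\sum\Phi_i$ with $0\le\epsilon\le\frac14$;
 \item the proper transforms of the components of the $\Phi_i$ have
 log discrepancy less than $\frac34$;
 \item each $h$-exceptional curve outside $D$ is a $(-1)$-curve meeting
 $D$ transversally at two points, and the two corresponding log
 discrepancies have sum less than $1$.
\end{enumerate}
 Then $K_X$ is ample.
\end{lemma}

\begin{proof}
 We have
 \[ f^*K_X\equiv-\epsilon\sum h^*\Phi_i+K_{Z/Y}+\sum(1-\delta_j/n)D_j, \]
 where the last sum runs over all the chains. A curve with coefficient
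 $c\ge1$ in $K_{Z/Y}$ has multiplicity at most $c+1$ in
 $\sum h^*\Phi_i$. By (1) and (2), the right side is effective with
 support $h^{-1}(h(D))$. Every other curve meets this support, and (3)
 says that $f^*K_X$ is positive on the curves of the support outside
 $D$. The Nakai--Moishezon criterion now applies.
\end{proof}

\section{The main construction}
\label{sec-3}

 We recall the surface of~\cite[\S7]{PPS3}. Let $Y$ be the rational
 elliptic surface of~\cite[\S3]{PPS3}. Its singular fibers are a cycle
 $\Theta=\Theta_1+\cdots+\Theta_8$ of type $I_8$, a fiber $A+B$ of
 type $I_2$ with nodes $p$ and $q$, and two nodal fibers $F_1$, $F_2$.
 It has disjoint sections $S_1$ and $S_2$. The section $S_1$ meets
 $\Theta_3$ and $B$, and $S_2$ meets $\Theta_1$ and $A$. Proper
 transforms keep their names.

 To blow up a point $j$ times {\it along} a curve means to blow up the
 point and then, $j-1$ times, the intersection of that curve with the
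 newest exceptional curve. The surface $Z$ is obtained from $Y$ by
 blowing up
\begin{enumerate}
 \item[(i)] the node of $F_2$;
 \item[(ii)] the node of $F_1$, the point $p$, and the points
 $S_1\cap\Theta_3$, $S_1\cap F_1$, $S_1\cap B$;
 \item[(iii)] $\Theta_1\cap\Theta_8$ four times along $\Theta_1$, and
 $S_2\cap F_1$ three times along $S_2$;
 \item[(iv)] $q$ twice along $A$, and $S_2\cap F_2$ three times along
 $S_2$.
\end{enumerate}
 Nothing below depends on the labeling of $p,q$ or of $F_1,F_2$. The
 surface $Z$ contains the following four disjoint chains. Unnamed
 curves are exceptional.
\[
\begin{array}{c|ccccccccccccc}
 C_{131,27}&A&S_2&\Theta_1&\Theta_2&\Theta_3&\Theta_4&\Theta_5&\Theta_6
 &\Theta_7&\Theta_8&&&\\ \hline
 b&5&7&6&2&3&2&2&2&2&3&2&2&2\\
 \delta&27&4&1&2&3&7&11&15&19&23&50&77&104
\end{array}
\]
\[
\begin{array}{c|cccc}
 C_{7,2}&S_1&F_2&&\\ \hline b&4&5&2&2\\ \delta&2&1&3&5
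\end{array}
\qquad
\begin{array}{c|ccc}
 C_{4,1}&F_1&&\\ \hline b&6&2&2\\ \delta&1&2&3
\end{array}
\qquad
\begin{array}{c|cc}
 C_{3,1}&B&\\ \hline b&5&2\\ \delta&1&2
\end{array}
\]
 Contracting them gives the surface $X$ of Theorem~\ref{thm-main},
 with $K_X^2=-18+22=4$. We denote its singular point of index $n$ by
 $P_n$, and the smoothing parameter of $P_n$ by $\tau_n$.

\begin{proposition}
\label{pro-first}
 The divisor $K_X$ is ample, and the map
 $(\tau_3,\tau_7):\T^1_X\to\mC^2$ is injective.
\end{proposition}

\begin{proof}
 We apply Lemma~\ref{lem-ample} to the four singular fibers, with
 $\epsilon=\frac14$. All named curves have log discrepancy at most
 $\frac13$. Six of the ten exceptional $(-1)$-curves meet only named
 curves. For the other four, the sums in condition (3) are
 \[ \tfrac{104}{131}+\tfrac1{131},\qquad \tfrac57+\tfrac4{131},\qquad
    \tfrac34+\tfrac4{131},\qquad \tfrac23+\tfrac{27}{131}. \]
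 These are less than $1$, so $K_X$ is ample.

 Choose $t$ so that the fiber at $\infty$ is smooth.
 Lemma~\ref{lem-forms}, with $k=4$, $\mu=1$ and $H=S_1+S_2$, gives
 $h^2(T_X)\le2$. By~\eqref{eq-rr} we have $h^1(T_X)=h^2(T_X)-2$, so
 $H^1(T_X)=0$.

 It remains to show that a first order deformation with
 $\tau_3=\tau_7=0$ has $\tau_4=\tau_{131}=0$. The elements of $\Sigma$
 are holomorphic on $X^\circ$, and their numerators are arbitrary
 polynomials of degree at most one. Proposition~\ref{pro-nonzero}(a)
 applies to $P_4$ with $C=F_1$. Proposition~\ref{pro-nonzero}(b)
 applies to $P_{131}$ with $C=\Theta_1$ and $C'=\Theta_2$, the second
 neighbor being $S_2$. If the numerator of $\sigma$ is $t-t(\Theta)$,
 then $\res_{P_{131}}(\sigma)=0$ and $\res_{P_4}(\sigma)\ne0$. Hence
 $\tau_4=0$ by Proposition~\ref{pro-res}. The numerator $t-t(F_1)$
 gives $\tau_{131}=0$ in the same way.
\end{proof}

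\section{Non-existence of smoothing}
\label{sec-4}

 Proposition~\ref{pro-first} shows that $\tau_4$ and $\tau_{131}$ are
 functions of $\tau_3$ and $\tau_7$. To prove that they vanish to all
 orders, we construct a two-parameter deformation of $X$ which keeps
 $P_4$ and $P_{131}$. We first deform the elliptic surface, and then
 modify the family along two curves.

\subsection*{Deforming the elliptic fibration}

 With Section~\ref{sec-5} in mind, we allow $Y$ to be any semistable
 rational elliptic surface with a fiber
 $\Theta=\Theta_1+\cdots+\Theta_\nu$ of type $I_\nu$, $\nu\ge2$, a
 nodal fiber $F_2$, and distinct sections $S_1$, $S_2$ with
 $S_1\cdot S_2\le1$ which do not meet on $F_2$. Let $Y'$ be the
 blow-up of the node of $F_2$, with exceptional curve $E$. Let
 $g:Y'\to V$ contract the $(-4)$-curve $F_2$ to a Wahl singularity $Q$
 of index $2$. On $V$, the divisor $2E$ is a fiber and $K_V\sim-E$. The
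 divisor $S=S_1+S_2$ is $\{z=0\}$ in suitable coordinates on the index
 one cover $xy=z^2$ at $Q$.

\begin{proposition}
\label{pro-family}
 The space $\Def(V)$ is smooth of dimension $10$. It contains a smooth
 germ $M$ of dimension $10-\nu$, with $d\tau_Q\ne0$ on $M$, over which
 the curves $\Theta_i$, the divisor $E$, the sheaf $\cO_V(S)$ with all
 its sections, and the fibration $V\to\mP^1$ extend.
\end{proposition}

\begin{proof}
 Lemma~\ref{lem-forms} with $k=2$ and $\mu=1$ gives $H^2(T_V)=0$ and
 $H^2(T_{Y'}(-\log(F_2+\Theta)))=0$. There are no nonzero vector
 fields on $Y$, so $\Def(V)$ is smooth of dimension $10$ by
 Proposition~\ref{pro-def} and~\eqref{eq-rr}. Each $(-2)$-curve
 $\Theta_i$ extends over a subspace defined by one equation. The
 second vanishing shows that
 \[ H^1(T_V)=H^1(T_{Y'}(-\log F_2))\longrightarrow
    \bigoplus_iH^1(N_{\Theta_i})=\mC^\nu \]
 is surjective. So these $\nu$ equations and $\tau_Q$ have independent
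 differentials. Let $M$ be the zero locus of the $\nu$ equations.

 We regard the family as a family of orbifolds, by means of the index
 one cover at $Q$. Since $H^1(\cO_V)=H^2(\cO_V)=0$, orbifold line
 bundles extend uniquely. Both $E$ and $S$ meet $F_2$ twice on $Y'$.
 So for $L=E$ or $S$ we have $\cO_V(L)=g_*\cO_{Y'}(L)$, and
 $H^1(\cO_V(L))$ injects into $H^1(\cO_{Y'}(L))$. The last group
 vanishes, because $L$ is either a disjoint union of $(-1)$-curves or
 a fiber of a conic bundle on the rational surface $Y'$. Hence the
 sections of $\cO_V(L)$ extend. Finally, the extensions of $\Theta$
 and $2E$ are disjoint and linearly equivalent, so they define an
 extension of the fibration.
\end{proof}

\subsection*{A local modification}

 Let $(n,m)=(3,1)$ or $(7,2)$. Let $\mC^*$ act on $(x_1,x_2,y_1,y_2)$
 with weights $(1,m,-1,-n)$. For an Artin local $\mC$-algebra
 $(R,\fm)$ and $\tau\in\fm$, consider the hypersurface
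\begin{equation}
\label{eq-model}
 x_1y_1=x_2^{\,n}y_2^{\,m}+\tau .
\end{equation}
 Let $U^+_\tau$ and $U^-_\tau$ be the quotients by $\mC^*$ of its open
 subsets $(x_1,x_2)\ne0$ and $(y_1,y_2)\ne0$. They are identified over
 $R$ outside the compact curves $C^+=\{y_1=y_2=0\}$ and
 $C^-=\{x_1=x_2=0\}$. Let $\Delta^\pm_\tau\subset U^\pm_\tau$ be the
 divisor $\{y_2=0\}$. Setting one coordinate at a time equal to $1$,
 we find the following.
\begin{itemize}
 \item $U^+_0$ is smooth, except for a Wahl singularity of index $2$
 when $m=2$. The divisor $\Delta^+_0$ is the union of $C^+$ and
 $L=\{x_1=y_2=0\}$. These are the two axes at the origin $o$ of the
 chart $\{x_1y_1=y_2^m\}/\mu_m$.
 \item $U^-_\tau$ is smooth over $R$, except at the origin of the chart
 $\{x_1y_1=x_2^n+\tau\}/\mu_n$. This is a Wahl singularity of index
 $n$ with smoothing parameter $\tau$. The divisor $\Delta^-_\tau$
 avoids it and is smooth over $R$, with central fiber $L$.
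\end{itemize}

 The canonical class of $U_0^+$ has weight $n-m$, and so has degree
 $(n-m)/m$ on $C^+$. In both cases $C^+$ is therefore a $(-4)$-curve
 on the minimal resolution. The orders of $x_1,x_2,y_1,y_2$ along
 $C^-\subset U_0^-$ are $n,1,0,0$. Hence the coordinates
 $x_1x_2^{-1/m}$ and $y_1x_2^{1/m}$ at $o$ have orders $n-\frac1m$ and
 $\frac1m$. This identifies the toric divisor $C^-$ as follows.
\begin{itemize}
 \item For $(3,1)$, it is the last exceptional curve obtained by
 blowing up $o$ twice along $L$.
 \item For $(7,2)$, write the germ at $o$ as $\frac14(1,1)$. Then $C^-$
 has weights $(\frac14,\frac14)+3(1,0)$. It is the last exceptional
 curve obtained by resolving $o$ and then blowing up three times along
 $L$.
\end{itemize}
 The surface $U^-_0$ is obtained from $U^+_0$ by extracting this curve
 and contracting $C^+$.

\begin{lemma}
\label{lem-model}
 Consider a $\mQ$-Gorenstein deformation over $R$ of the germ of
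 $U^+_0$ along $C^+$, together with a lift of $\Delta_0^+$ which is a
 relative Cartier divisor on the index one cover. Then this pair is
 isomorphic to $(U^+_\tau,\Delta^+_\tau)$ for some $\tau\in\fm$.
\end{lemma}

\begin{proof}
 We work on the quotient orbifolds, with $\cO(j)$ the sheaf of
 functions of weight $j$. Compute \v{C}ech cohomology with the cover
 $\{x_1\neq0\}$, $\{x_2\ne0\}$. Then $H^2(\cO(j))=0$, and $H^1(\cO(j))$
 is spanned by the monomials of weight $j$ with negative exponents in
 both $x_1$ and $x_2$. Such monomials have weight at most $-1-m$, so
 $H^1(\cO(j))=0$ for $j\ge-1$. This holds on $U_0^+$ and on the ambient
 threefold $\{(x_1,x_2)\ne0\}/\mC^*$. Both are proper over their affine
 quotients, so it also holds for their analytic germs along $C^+$.

 It follows that line bundles lift uniquely and that $x_1,x_2,y_1$
 lift. The given divisor provides a lift of $y_2$. These sections
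 embed the deformation in the ambient threefold over $R$, as a divisor
 with trivial line bundle. An invariant monomial which is divisible by
 neither $x_1$ nor $y_1$ is a power of $x_2^ny_2^m$. So the equation
 has the form
 \[ x_1y_1+x_1\alpha+y_1\beta=x_2^ny_2^m(1+\gamma)+\tau, \]
 where $\alpha,\beta,\gamma$ have weights $-1,1,0$ and coefficients in
 $\fm^i$ for some $i\ge1$. Take $x_1+\beta$, $y_1+\alpha$ and
 $x_2(1+\gamma)^{1/n}$ as new coordinates, and keep $y_2$. The equation
 retains its form, with $i$ replaced by $2i$. After finitely many steps
 it becomes~\eqref{eq-model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 Apply Proposition~\ref{pro-family} to the surface $Y$ of
 Section~\ref{sec-3}, so that $\nu=8$ and $\dim M=2$. Restrict the
 family to the $k$-th infinitesimal neighborhood of the origin of $M$,
 with ring $R_k$. Let $\cS$ be the lift of $S_1+S_2$. The node of $F_1$
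 and the point $p$ are nondegenerate critical points of the fibration,
 so they lift to sections of the relative critical locus. Let $\cF_1$
 and $\cA$ be the fibers through these sections. They lift $F_1$ and
 $A+B$.

\m

 {\it Step 1. Blowing up.} The centers in (ii) and (iii) now lift to
 sections over $R_k$. Two of them are the critical sections. The
 others are transversal intersections among $\cS$, $\cF_1$, $\cA$, the
 lifts of the $\Theta_i$, and the successive exceptional divisors. Near
 each center the configuration is a product over $R_k$. Blow up these
 sections and take proper transforms. We obtain a $\mQ$-Gorenstein
 deformation $\cW^+$ of the surface $W^+$ which results from $Y$ by
 (i)--(iii) and the contraction of $F_2$.

 In $\cW^+$ all curves of $C_{131,27}$ and $C_{4,1}$ lift, with two
 exceptions. In place of $A$ and $S_2$, we have lifts $\cA$ of $A+B$
 and $\cS$ of $S_1+S_2$.

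\m

 {\it Step 2. The modification.} On $W^+$ the curves $B$ and $S_1$ are
 disjoint. Among the curves of $C_{131,27}$ and $C_{4,1}$, the curve
 $B$ meets only $A$, and $S_1$ meets only $S_2$. We claim that the germ
 of $(W^+,A+B)$ along $B$ is $(U_0^+,\Delta_0^+)$ for $(n,m)=(3,1)$,
 and that the germ of $(W^+,S_1+S_2)$ along $S_1$ is
 $(U_0^+,\Delta_0^+)$ for $(n,m)=(7,2)$.

 Indeed, on the minimal resolutions, both our germ and the model
 consist of the chain $[4]$, respectively $[4,4]$, with a transversal
 branch at one end. Contracting the chain gives a cyclic quotient
 singularity with a purely log terminal boundary. The preimage of this
 boundary in the smooth cover is a smooth invariant curve, and so is a
 coordinate axis in suitable coordinates. Thus the germ is determined
 by the chain, which proves the claim.

 By Lemma~\ref{lem-model}, $\cW^+$ has the form $U^+_{\tau_3}$ near $B$
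 and $U^+_{\tau_7}$ near $S_1$, for some $\tau_3,\tau_7\in R_k$.
 Replace these neighborhoods by the corresponding ones in
 $U^-_{\tau_3}$ and $U^-_{\tau_7}$. On the central fiber this extracts
 the last exceptional curves of the two sequences in (iv), and
 contracts $B$ and $S_1$. So the new central fiber is $Z$ with
 $C_{3,1}$ and $C_{7,2}$ contracted. The divisors $\cA$ and $\cS$
 become smooth lifts of $A$ and $S_2$.

 Now every curve of $C_{131,27}$ and $C_{4,1}$ lifts. Contracting these
 two chains gives a $\mQ$-Gorenstein deformation of $X$ over $R_k$. It
 is locally trivial at $P_{131}$ and $P_4$, and has smoothing
 parameters $\tau_3$ and $\tau_7$ at $P_3$ and $P_7$.

\m

 {\it Step 3. The Kodaira--Spencer map.} Let $v$ be a tangent vector of
 $M$ on which $d\tau_3$ and $d\tau_7$ vanish. In the direction $v$ both
 pairs $(U^+_\tau,\Delta^+_\tau)$ are trivial deformations. So $Q$ is
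 not deformed, and $A$ and $B$ lift separately. Hence $v$ comes from
 $H^1$ of the sheaf $T_{Y'}(-\log(F_2+\Theta+A+B))$. This sheaf has
 Euler characteristic $-12+3+8+2=1$. It has $h^0=0$, and $h^2\le1$ by
 Lemma~\ref{lem-forms} with three fibers. So its $H^1$ vanishes, and
 $v=0$.

\m

 Thus our deformation of $X$ has injective Kodaira--Spencer map. By
 Proposition~\ref{pro-first} we have $\dim\T^1_X\le2$, and
 Lemma~\ref{lem-criterion} applies to both $P_4$ and $P_{131}$. The
 functions $\tau_3,\tau_7$ are coordinates on $\Def(X)$, again by
 Proposition~\ref{pro-first}.
\end{proof}

\section{More examples}
\label{sec-5}

 We now prove Theorem~\ref{thm-main2}. These examples need no local
 modification.

\subsection*{The cases $d=2,3$}

 Put $\nu=2d$. Let $Y$ be a rational elliptic surface with a section
 whose singular fibers are one $I_\nu$ and $12-\nu$ nodal
 fibers~\cite{Pe}. Its Mordell--Weil lattice is $D_5^*$ for $d=2$ and
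 $A_2^*\oplus A_1^*$ for $d=3$~\cite{OS}. Let $S_2$ be the zero
 section, and choose a section $S_1$ of height $1$ or $\frac83$,
 respectively. The height equals
 \[ 2+2\,S_1\cdot S_2-\frac{i(\nu-i)}{\nu}, \]
 where $i$ is the distance between the components of $I_\nu$ met by the
 two sections. This forces $i=2$ and $S_1\cdot S_2=d-2$. Number the
 components cyclically so that $S_2$ meets $\Theta_1$ and $S_1$ meets
 $\Theta_3$. Choose two nodal fibers $F$ and $F_2$ which avoid
 $S_1\cap S_2$.

 Take the family of Proposition~\ref{pro-family}, and a fiber $V_u$
 with $u\in M$ small and $\tau_Q(u)\ne0$. It is a smooth rational
 elliptic surface with a double fiber $2E$, where $E\sim-K_{V_u}$. It
 has the reduced fiber $\Theta$ and a nodal fiber deforming $F$, again
 denoted by $F$. All fibers other than $\Theta$ are irreducible.
 Indeed, the fibers near $\Theta$ are smooth, and a component of a
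 fiber near an irreducible fiber of $V$ has self-intersection zero.

 Let $H\subset V_u$ be a deformation of $S$. For $d=3$ the system $|S|$
 is a pencil, and $S_1\cap S_2$ is a nondegenerate critical point of it
 outside the base locus. In this case we choose the member which keeps
 the node. Near $Q$ the curve $H$ has the form
 $\{xy=\tau\}/\mu_2$ with $\tau\ne0$, so the two branches are joined.
 Hence $H$ is an irreducible rational bisection with $d-2$ nodes, and
 \[ K_{V_u}\cdot H=-1,\qquad H^2=2d-5. \]
 It meets $\Theta_1$ and $\Theta_3$ once each, and meets $F$
 transversally at two points.

 Blow up the node of $F$, the node of $H$ if there is one, the point
 $H\cap\Theta_3$, and one point of $H\cap F$. Also blow up
 $\Theta_1\cap\Theta_\nu$ four times along $\Theta_1$. This produces
 the chain
\[
\begin{array}{c|ccccccccc}
 C_{51,11}&F&H&\Theta_1&\Theta_2&\Theta_3&\Theta_4&&&\\ \hline
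 b&5&3&6&2&3&3&2&2&2\\
 \delta&11&4&1&2&3&7&18&29&40
\end{array}
\]
 for $d=2$, and the chain
\[
\begin{array}{c|ccccccccccc}
 C_{91,19}&F&H&\Theta_1&\Theta_2&\Theta_3&\Theta_4&\Theta_5&\Theta_6&&&\\ \hline
 b&5&5&6&2&3&2&2&3&2&2&2\\
 \delta&19&4&1&2&3&7&11&15&34&53&72
\end{array}
\]
 for $d=3$. Let $X_d$ be the contraction. Then
 $K_{X_d}^2=-(d+5)+(2d+5)=d$. Since $K_{V_u}\equiv-\frac14(F+\Theta)$,
 Lemma~\ref{lem-ample} shows that $K_{X_d}$ is ample. The largest sums
 in its condition (3) are $\frac{41}{51}$ and $\frac{73}{91}$.

 Lemma~\ref{lem-forms} with $k=\mu=2$ gives $h^2(T_{X_d})\le1$. So
 $h^1(T_{X_d})\le10-2d$ by~\eqref{eq-rr}. The generator of $\Sigma$ has
 nonzero residue at the singular point, by
 Proposition~\ref{pro-nonzero}(b) with $C=\Theta_1$ and $C'=\Theta_2$.
 By Proposition~\ref{pro-res} the smoothing parameter vanishes on
 $\T^1_{X_d}$. Hence $\dim\T^1_{X_d}\le10-2d$.

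 The construction can be carried out over a neighborhood of $u$ in
 $M$, and gives a locally trivial family of dimension $10-2d$. By
 openness of versality, the tangent space of $\Def(V)$ at $u$ surjects
 onto $H^1(T_{V_u})$. The latter has dimension at least $10$ by
 Riemann--Roch, so this map is bijective. Its restriction to the
 tangent space of $M$ factors through $H^1(T_{X_d})$, by resolving and
 blowing down. So our family has injective Kodaira--Spencer map, and
 Lemma~\ref{lem-criterion} proves Theorem~\ref{thm-main2} for $d=2,3$.

\subsection*{The case $d=1$}

 We use an Enriques surface obtained by the base change construction
 of Kond\=o and Hulek--Sch\"utt~\cite{HS}. Fix a quadratic polynomial
 $c(t)$ with $c(1)^2\ne0,-1$. Consider the rational elliptic surface
 \[ y^2=x^3+a(t)x^2+b(t)x+t\,c(t)^2,\qquad \deg a\le2,\quad\deg b\le4, \]
 where $a$ and $b$ are general subject to the condition that
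 $(x,y,t)=(1,0,1)$ is a singular point. By Bertini's theorem this point
 is the only singularity of the Weierstrass model, and it gives a fiber
 of type $I_2$. The other fibers are irreducible, and those over $0$
 and $\infty$ are smooth.

 The base change $t=s^2$ gives a K3 surface. Its section
 $O'=(0,s\,c(s^2))$ is anti-invariant under $s\mapsto-s$ and is
 disjoint from the zero section $O$. It meets the identity components
 of both $I_2$ fibers. The composition of $s\mapsto-s$ with translation
 by $O'$ is a free involution which exchanges $O$ and $O'$. The
 quotient is an Enriques surface $t:Y\to\mP^1$ with double fibers
 $2E_0$, $2E_\infty$ and a reduced fiber $\Theta=\Theta_1+\Theta_2$
 over $t=1$. The image $H$ of $O$ is a $(-2)$-curve which meets
 $\Theta_1$ at two distinct points and misses $\Theta_2$.

 Blow up one point of $H\cap\Theta_1$, and blow up one node of $\Theta$
 twice along $\Theta_1$. We get the chain $C_{8,3}=[3,5,3,2]$, which
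 begins with $H,\Theta_1,\Theta_2$ and has $\delta=(3,1,2,5)$. Its
 contraction $X_1$ has $K^2=1$, and $K_{X_1}$ is ample by
 Lemma~\ref{lem-ample} with $\epsilon=0$.

 Sections of $\Omega_Y(\log(H+\Theta))\otimes K_Y$ are anti-invariant
 logarithmic $1$-forms on the K3 surface. Such a form is determined by
 its residues, and these give a relation in cohomology
 \[ \alpha(O-O')+\beta_1(\Theta_1'-\Theta_1'')
    +\beta_2(\Theta_2'-\Theta_2'')=0, \]
 where $\Theta_i'$ and $\Theta_i''$ are the curves over $\Theta_i$ at
 $s=1$ and $s=-1$. Intersecting with $O$ and with $\Theta_1'$ gives
 $\alpha=0$ and $\beta_1=\beta_2$. Hence
 $H^2(T_Y(-\log(H+\Theta_1)))=0$. Extending sections over finite sets
 as in Lemma~\ref{lem-forms}, we also get $h^2(T_{X_1})\le1$, so
 $h^1(T_{X_1})\le8$.

 Let $\omega$ be a $2$-form on $Y$ with divisor $E_0-E_\infty$. Then
 $\sigma=\frac{dt}{t(t-1)}\otimes\omega$ is holomorphic on
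 $X_1^\circ$. Its residue is nonzero by
 Proposition~\ref{pro-nonzero}(b), so $\dim\T^1_{X_1}\le8$.

 By the vanishing above, $H$ and $\Theta_1$ extend over a smooth
 subspace of codimension $2$ of the $10$-dimensional space $\Def(Y)$.
 The curves $E_0$ and $E_\infty$ extend because
 $H^1(\cO_Y(E_0))=H^1(\cO_Y(E_\infty))=0$. So the fibration extends.
 The extension of $\Theta_1$ lies in a fiber, and the residual divisor
 extends $\Theta_2$. Blowing up and contracting in this family gives an
 $8$-dimensional locally trivial deformation of $X_1$ with injective
 Kodaira--Spencer map. Lemma~\ref{lem-criterion} completes the proof of
 Theorem~\ref{thm-main2}. \qed

\m

\n{\bf Remark.} The surfaces $X_1$, $X_2$, $X_3$ and $X$ are stable. Near
 each of them the moduli space is the quotient of the deformation space
 by a finite group. By openness of versality, no nearby surface has a
 $\mQ$-Gorenstein smoothing. This gives the four components described
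 in the introduction.

\m

\n{\bf Open Problem.} Is the rational blow-down associated with any of
 these four surfaces diffeomorphic to a complex surface?

\end{document}
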